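\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Minimal compactifications of some moduli spaces of $\sD$-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lau \cite{Lau} found that the moduli spaces of shtukas for a division
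algebra, although of finite type, need not be proper, and he gave a
numerical criterion for properness. We consider cases on the borderline
of his criterion and show that only finitely many points are missing.
Adding them gives an analogue of the Satake--Baily--Borel
compactification, to which the Hecke correspondences and the partial
Frobenius maps extend. For shtukas with one zero and one pole this
solves the problem of finding a minimal compactification for every
quaternion division algebra. The compactification is projective when
the legs are algebraic over the finite field. We show that for
transcendental legs it can fail to be projective.

The known compactifications of stacks of shtukas are closer to toroidal
ones. They are due to Drinfeld \cite{Dr}, L.~Lafforgue \cite{La2} and
Ngo Dac \cite{ND}, and are obtained by adding degenerate shtukas subject
to a stability condition. The question of compactifying the non-proper
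spaces attached to division algebras is raised in \cite[\S1.6]{Ng}, and
the recent preprint \cite{CS} constructs compactifications of them by
degenerate shtukas. Satake compactifications are known for moduli of
Drinfeld modules \cite{Ka,P,HY}. We know of no earlier construction of
one for a non-proper space of $\sD$-shtukas.

We fix the following notation. Let $X$ be a smooth projective
geometrically connected curve over $\F_q$, with function field $F$. Let
$D$ be a central division algebra over $F$ of dimension $d^2>1$, let
$\sD$ be a sheaf of maximal orders in $D$ and let $R$ be the set of
ramified places. The local invariants $\inv_v=\inv_v(D)$ are normalized
so that the endomorphism algebra of an isocrystal of slope $\mu$ has
invariant $-\mu$.

Fix integers $n>0$ and $0<m<d$ such that $b=n(d-m)/d$ is an integer;
this forces $n\ge2$. Fix an algebraically closed field $k\supset\F_q$,
points $x_1,\dots,x_n\in X(k)$, called the \emph{legs}, and an effective
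divisor $\Delta$ of degree $b$ on $X_k$, all away from $R$. They are
allowed to meet each other. Let $N\subset X$ be a finite subscheme,
possibly empty, that avoids $R$, $\Delta$ and the legs. For a $k$-scheme
$S$ put $X_S=X\times_{\F_q}S$. Let $\pi:X_S\to S$ be the projection,
$\Fr$ the $q$th power Frobenius of $S$ and $\sigma=1\times\Fr$.

A \emph{shtuka} over $S$ is a chain
\[
 \sigma^*\sE(-\Delta)=\sE_0\subset\sE_1\subset\dots\subset\sE_n=\sE
\]
of locally free right $\sD_S$-modules of rank one, where each
$Q_i=\sE_i/\sE_{i-1}$ is a vector bundle of rank $d(d-m)$ on
$x_i\times S$, together with a level structure. The latter is a
$\sD$-linear isomorphism $\iota:\sE|_N\to\sD|_N\otimes\sO_S$ whose
composite with $\sigma^*\sE|_N\to\sE|_N$ is $\sigma^*\iota$. The shtukas
of given degree form a separated Deligne--Mumford stack of finite type
which is smooth of dimension $nm(d-m)$, and the same is true relatively
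when the legs and the points of $\Delta$ vary \cite{La1,Ng,Lau}.
Throughout, $U$ is a connected component of the coarse moduli space.

For $0<s<d$ put
\[
 \rho(s)=\sum_{v\in R}\{s\inv_v\},\qquad
 \beta(s)=n\Big(\min(s,m)-\frac{sm}{d}\Big),
\]
where $\{\ \}$ is the fractional part. Lau's criterion is that
$\rho(s)>\beta(s)$ for all $s$. We allow equality at $s=m$:
\begin{equation}\tag{$*$}
 \rho(m)\ge\beta(m),\qquad \rho(s)>\beta(s)\ \text{ for }s\ne m.
\end{equation}
If $D$ is a quaternion algebra then $(*)$ says that $n\le\#R$, while
Lau's condition is $n<\#R$. In particular $(*)$ always holds when
$d=n=2$; taking $\Delta=x_2$ then gives the shtukas of Drinfeld and
Lafforgue, with zero $x_1$ and pole $x_2$. A borderline case of higher
degree is $d=n=3$, $m=1$, with six places of invariant $1/3$.

\begin{theorem}[= Theorem \ref{main}]\label{intro}
Assume $(*)$.
\begin{enumerate}
\item[(1)] If $k=\Fbar$ then $U$ is the complement of a finite set in a
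normal projective variety $U^*$.
\item[(2)] If $d=n=2$ and $k$ is arbitrary then $U$ is the complement of
a finite set in a normal proper algebraic space $U^*$.
\item[(3)] In both cases every normal compactification of $U$ maps to
$U^*$. The partial Frobenius maps, and the maps that define the Hecke
correspondences away from $R$, $\Delta$ and the legs, extend to finite
morphisms between the spaces $U^*$.
\item[(4)] For every $q$ there are examples of (2) where $U^*$ is not
projective.
\end{enumerate}
\end{theorem}

The theorem does not settle the general problem. We have no result when
$(*)$ fails, for instance for a quaternion algebra with $n>\#R$, and in
dimension greater than two we treat only algebraic legs.

\section{An analogy and an example}\label{example}

The model for the proof is a Hilbert modular variety in characteristic
$p$. An abelian variety with real multiplication can degenerate only to
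a torus, so the Hasse invariant is a unit at the cusps and its zero
locus is complete. We use this observation in the opposite direction. We
show that $U$ carries a Hasse invariant which is a section of an ample
line bundle and whose zero locus is complete and non-empty. This is
enough to force the boundary to be finite, and no moduli space of
degenerate shtukas is needed.

Here is the simplest case. Take $X=\PP^1$, with coordinate $t$, and
\[
 D=\F_{q^2}(t)\oplus\F_{q^2}(t)\Pi,\qquad \Pi^2=t,\qquad
 \Pi a=a^q\Pi\quad(a\in\F_{q^2}).
\]
Then $R=\{0,\infty\}$, and $\sD$ is glued from $\F_{q^2}[\Pi]$ and
$\F_{q^2}[\Pi^{-1}]$. Take $n=2$, distinct legs $x_1,x_2\in k^*$,
$\Delta=x_2$ and $N=\emptyset$. As a vector bundle $\sD$ is
$\sO^2\oplus\sO(-1)^2$. So $H^1(X,\sD)=0$, and the condition
$\sE\cong\sD$ defines an open subset $U^0$ of the moduli space.

For a point of $U^0$ over a field $K\supset k$ the map
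$\sigma^*\sE(-x_2)\to\sE$ is left multiplication by $g/(t-x_2)$, where
$g=g_0+g_1\Pi+g_2t$ has coefficients in $\F_{q^2}\otimes K=K^2$ and the
reduced norm of $g$ is a non-zero constant times $(t-x_1)(t-x_2)$.
Changing the generator of $\sE$ by $u=(u_1,u_2)\in(K^*)^2$ replaces $g$
by $u^{-1}g\sigma(u)$. After a finite extension of $K$ we can therefore
assume that $g_2=1$.

Put $\theta=\sqrt t$ and
$w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Represent
$K^2$ by diagonal matrices and $\Pi$ by $\theta w$. Then
$\sigma(a)=w\Fr(a)w$, where $\Fr$ acts on $K$ and fixes $\theta$. The
shtuka is given by
\begin{equation}\label{matrix}
 G=gw=\begin{pmatrix}y\theta&t+z\\ t+z'&y'\theta\end{pmatrix},\qquad
 zz'=x_1x_2,\qquad yy'=\frac{(z+x_1)(z+x_2)}{z}.
\end{equation}
The change of generator by $u$ multiplies $G_{ij}$ by $u_j^q/u_i$. The
surface (\ref{matrix}) is irreducible, so $U^0$ lies in a single
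component $U$.

If $x_1\in\F_q$ then, where $y\ne0$, the operator $G\circ\Fr$ is
nilpotent at $t=x_1$ exactly along the curve
$y^{q+1}z^q+(z+x_1)(z+x_2)^q=0$. This is the Hasse divisor of the first
leg. For general legs nothing takes its place.

\begin{proposition}\label{nocurves}
If $x_1$ and $x_2$ are multiplicatively independent in $k^*$ then no
complete curve in $U$ meets $U^0$.
\end{proposition}

The proof is at the end of the next section.

\section{The structure of a degeneration}

The two lemmas that follow are known. The first is the local constraint
on which Lau's criterion rests, and the second is due to Drinfeld
\cite{Dr}. We include their short proofs.

\begin{lemma}\label{congruence}
Let $\sG$ be a vector bundle of rank $ds$ on $X_k$ with a right action
of $\sD$, and let $\tau:\sigma^*\sG(-\Delta)\to\sG$ be injective and
$\sD$-linear. For a closed point $v$ of $X$ let $de_v$ be the total
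length of the cokernel of $\tau$ at the points over $v$. Then
\[
 \sum_ve_v=sb\qquad\text{and}\qquad e_v\equiv s\inv_v\pmod\Z .
\]
In particular, the generic fibre of a shtuka over $k$ has no non-zero
proper subspace that is stable under $D$ and Frobenius.
\end{lemma}

\begin{proof}
The first formula is a comparison of degrees. The completion of
$(\sG,\tau)$ at $v$ gives an isocrystal of rank $ds$ with a right action
of $D_v$. The sum of its slopes is $d(e_v-s\Delta_v)$, where $\Delta_v$
is the degree of the part of $\Delta$ over $v$. The endomorphism algebra
of the summand of slope $\mu$ is central simple over $F_v$, has
invariant $-\mu$ and contains $D_v^{\mathrm{op}}$. So this summand has
rank $ds_\mu$ for an integer $s_\mu$, and the commutant of
$D_v^{\mathrm{op}}$ has degree $s_\mu$ and invariant $\inv_v-\mu$. Hence
$s_\mu(\inv_v-\mu)\in\Z$. Summing over $\mu$ gives the congruence.

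A stable subspace of the generic fibre of a shtuka defines a subbundle
$\sG$, of rank $ds$ say, with $e_v=0$ for all $v\in R$. So $s$ kills the
Brauer class of $D$, which has order $d$.
\end{proof}

Let $C$ be a smooth projective curve over $k$, and suppose given a
shtuka over $K=k(C)$. Let $V$ be the generic fibre of $\sE$. It has
dimension $d^2$ over the function field of $X_C$, and
$\sE_0\subset\sE$ gives a $\sigma$-linear operator $\varphi$ on $V$.
This commutes with $D$, and its linearization is bijective. For
$c\in C$, a \emph{lattice at $c$} is a lattice in $V$ over the discrete
valuation ring of the divisor $X\times c$. Let $\varpi$ be a uniformizer
of $C$ at $c$.

\begin{lemma}\label{lattice}
There is a largest $\varphi$-stable lattice $M_c$ at $c$, and it is
stable under $D$. If the shtuka extends over $c$ then $M_c$ is the
lattice given by the extension. After $C$ is replaced by a finite cover,
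$\varphi$ is not nilpotent on $M_c/\varpi M_c$ for any $c$.
\end{lemma}

\begin{proof}
Choose a lattice at $c$ and let $|\ |$ be its norm on $V$. The ratio
$|\varphi a|/|a|^q$ lies between two positive constants for all
$a\ne0$. So
\[
 \|a\|=\lim_{j\to\infty}|\varphi^ja|^{1/q^j}
\]
is an equivalent non-archimedean norm, and $\|\varphi a\|=\|a\|^q$. Its
unit ball $M_c$ is the set of vectors whose $\varphi$-orbit is bounded.
It is therefore $D$-stable and contains every $\varphi$-stable lattice.
If the chosen lattice comes from an extension of the shtuka then
$\|\ \|=|\ |$. This is so at all but finitely many $c$.

Vectors whose norms lie in different cosets of $|\varpi|^\Z$ are
linearly independent. Applying this to the $\varphi^ja$ shows that
$\|a\|\in|\varpi|^\Q$ for $a\ne0$. The norm is compatible with finite
extensions of $K$. So after a cover that is suitably ramified over the
finitely many bad points there is, at every $c$, a vector $a$ with
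$\|a\|=1$. No $\varphi^ja$ lies in $\varpi M_c$.
\end{proof}

We pass to such a cover from now on. Call $c$ \emph{degenerate} if
$\varphi$ is not bijective on $M_c/\varpi M_c$.

The chain of a shtuka continues to all $j\le n$ by
$\sE_{j-n}=\sigma^*\sE_j(-\Delta)$. The leg $x_{j-n}$ is the Frobenius
image of $x_j$. Any $n+1$ consecutive terms form a shtuka with the same
$V$ and $\varphi$; the shift by one step is the \emph{partial Frobenius}
map. With
$\Delta_r=\Delta+\sigma^*\Delta+\dots+(\sigma^{r-1})^*\Delta$ we have
$\sE_{j-rn}=(\sigma^r)^*\sE_j(-\Delta_r)$.

Extend each $\sE_j$ from $X_K$ to a reflexive sheaf on the smooth
surface $X_C$ by means of the lattices $M_c$, and keep the same name for
it. It is a vector bundle with an action of $\sD$. The inclusion
$\sE_{j-1}\subset\sE_j$ is an isomorphism off $x_j\times C$. Its
cokernel has projective dimension one, and so is a vector bundle $Q_j$
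of rank $d(d-m)$ on $x_j\times C$. Hence
\[
 I_j=\ker(\sE_j|_{x_j}\to Q_j)
    =\operatorname{im}(\sE_{j-1}|_{x_j}\to\sE_j|_{x_j})
\]
is a subbundle of rank $dm$. Since $\varphi M_c\subset M_c$, there are
maps
\[
 \tau:\sigma^*\sE_j(-\Delta)\to\sE_{j-n}\subset\sE_j
\]
on all of $X_C$. The level structure also extends to a regular map
$\iota:\sE_j|_N\to\sD|_N\otimes\sO_C$. Indeed, the image of a local
section has a bounded orbit under $\sigma$, and so has no pole.

The next result refines Lau's count in the case of equality. For a
refinement in a different direction see \cite{CKP}.

\begin{proposition}\label{degeneration}
\begin{enumerate}
\item[(1)] The shtuka extends over every non-degenerate point.
\item[(2)] Assume $(*)$ and let $c$ be degenerate. Then each
$\sE_j|_{X\times c}$ has a $\tau$-stable subbundle $\sG_j$ of rank $dm$
such that $\tau:\sigma^*\sG_j(-\Delta)\to\sG_j$ is an isomorphism away
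from $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Near such a point $c$ the map $\sigma^*\sE(-\Delta)\to\sE_0$ is an
isomorphism in codimension one, and hence an isomorphism. The argument
just given for $\iota$ then applies to the dual bundle, so $\iota$ is an
isomorphism. It remains to see that $\sE_j$ is locally free over $\sD$.
By Nakayama's lemma this can be checked on $X\times c$, and it is
automatic away from $R$. At $v\in R$ the map $\tau$ is an isomorphism.
By Lang's theorem the completion at $v$ descends to a $\sD_v$-lattice of
rank $d^2$ over $\sO_v$, and this is free because $\sD_v$ is maximal.

(2) The intersection of the images of the powers of $\varphi$ on
$M_c/\varpi M_c$ is a $D$-stable subspace on which $\varphi$ is
bijective. Its dimension is $ds$, where $0<s<d$ because $\varphi$ is
neither nilpotent nor bijective. Let $\sG_j$ be the subbundle of
$\sE_j|_{X\times c}$ that it defines, and apply Lemma \ref{congruence}
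to $\sG_j$.

The map $\tau$ factors through
$\sG_{j-n}\to\dots\to\sG_{j-1}\to\sG_j$. The step $\sG_{i-1}\to\sG_i$
has rank at most $dm$ at $x_i$, so its cokernel there has length at
least $d(s-m)$. The legs avoid $R$, and $e_v\ge\{s\inv_v\}$ for
$v\in R$. Therefore
\[
 sb=\sum_{v\in R}e_v+\sum_{v\notin R}e_v\ \ge\ \rho(s)+n\max(0,s-m).
\]
This says that $\beta(s)\ge\rho(s)$. By $(*)$ we have $s=m$, and
equality holds. So $e_v=0$ for all $v\notin R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nocurves}]
We begin with a test for bad reduction. Suppose that a shtuka extends
over $c$, and that $M'$ is a lattice at $c$, stable under $D$ and
$\varphi$, on whose reduction $\varphi$ is not nilpotent. Then
$M'\subset M_c$ and $M'$ contains a vector of norm $1$. Its image in
$M_c/\varpi M_c$ is a non-zero stable subspace, so $M'=M_c$ by Lemma
\ref{congruence} and Nakayama's lemma. In particular $\varphi$ is
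bijective on the reduction of $M'$.

Suppose that a complete curve in $U$ meets $U^0$. A finite cover $C$ of
it carries a family of shtukas and rational functions $y,y',z,z'$ as in
(\ref{matrix}), not all constant. Fix $c\in C$, with absolute value
$|\ |$. Apply the test to the lattice generated by $u=(u_1,u_2)$ over an
extension of $K$. It says that if the matrix $(G_{ij}u_j^q/u_i)$ is
integral, with reduction $\overline G$, then $\overline G\circ\Fr$ is
either nilpotent or bijective.

Assume that $|z|\ge1$. Then $|yy'|\le|z|$, and $yy'/z$ reduces to $1$ if
$|z|>1$.

Suppose first that $|y|>1$ and $|y|^{q+1}\ge|z|$. Take $u_1^{q-1}=1/y$
and $u_2=u_1^q$. The matrix becomes
\[
 \begin{pmatrix}\theta&(t+z)/y^{q+1}\\
 t+z'&\theta\,yy'/y^{q+1}\end{pmatrix},
\]
which is integral. Let $\gamma$ be the reduction of $z/y^{q+1}$. If
$\gamma=0$ then the second column of $\overline G$ is zero, and
$\overline G\circ\Fr$ is neither nilpotent nor bijective. If
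$\gamma\ne0$ then $|z|>1$ and
$\overline G=\binom1\theta\,(\theta\ \ \gamma)$. This has rank one, and
$\overline G\circ\Fr$ is nilpotent only if $\theta(1+\gamma)=0$. So
$\gamma=-1$.

Suppose next that $|z|>1$ and $|y|^{q+1}<|z|$. Take $u_2^{q-1}=1/y'$ and
$u_1=zu_2^q$. Both entries of the first column then have absolute value
$|y|^{q+1}/|z|$, and
$\overline G=\left(\begin{smallmatrix}0&1\\0&\theta\end{smallmatrix}\right)$.
The test excludes this.

There is a symmetry exchanging $(y,z)$ and $(y',z')$, so we have shown
the following.
\begin{itemize}
\item Where $z$ is a unit, $y$ and $y'$ are regular.
\item At a pole of $z$, the function $y^{q+1}/z$ takes the value $-1$.
\item At a zero of $z$, the function $(y')^{q+1}/z'$ takes the value
$-1$, and so $y^{q+1}z^q$ takes the value $-(x_1x_2)^q$.
\end{itemize}
By the first statement $z$ is not constant. Let $e>0$ be its degree. The
zeros of $y$ lie over $z=-x_1$ and $z=-x_2$; let their numbers, with
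multiplicity, be $e_1$ and $e_2$. The function $y^{q+1}$ has $e+qe$
poles, so $e_1+e_2=e$.

Now apply Weil reciprocity to the tame symbols
$\pm z^{\ord y^{q+1}}/y^{(q+1)\ord z}$. Up to sign, the poles of $z$
contribute $1$, its zeros contribute $(x_1x_2)^{-qe}$, and the zeros of
$y$ contribute $x_1^{(q+1)e_1}x_2^{(q+1)e_2}$. Thus
\[
 x_1^{\,e_1-qe_2}\,x_2^{\,e_2-qe_1}=\pm1 .
\]
The sum of the exponents is $(1-q)e\ne0$, so $x_1$ and $x_2$ are
multiplicatively dependent.
\end{proof}

\section{The zero locus of the Hasse invariant}

Fix the degree of $\sE$. The bundles $\sE_0,\dots,\sE_n$ lie in a
bounded family, so there is a divisor $H$ on $X$ such that every
$\sE_i(H)$ is globally generated and has $H^1=0$. Put
\[
 \lambda_i=(\det\pi_*\sE_i(H))^{-1},\qquad
 \omega_i=(\det I_i)^{-1},\qquad A=\lambda_1+\dots+\lambda_n ,
\]
where $I_i=\ker(\sE_i|_{x_i}\to Q_i)$ as before, and we write the Picard
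group additively when convenient. The first part of the next proposition
is the usual embedding of bundles with level structure into a
Grassmannian.

\begin{proposition}\label{ample}
Suppose that $\deg N$ is sufficiently large.
\begin{enumerate}
\item[(1)] $U$ is a smooth quasi-projective fine moduli space and $A$ is
ample on it.
\item[(2)] $(q-1)A=\sum_{i=1}^na_i\omega_i$, where
$a_i=n+(q-1)(i-1)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\sK_i$ be the kernel of $\pi^*\pi_*\sE_i(H)\to\sE_i(H)$. Take
$N$ so large that, for any two shtukas $\sE,\sE'$ of the given degree
over a field and for $0\le i,j\le n$, there is no non-zero map from any
of
\[
 \sO(-H),\qquad\sK_j(-H),\qquad\sE_j,\qquad\sE_j\otimes\sD
\]
to $\sE_i'(-N)$. By base change the same is then true in families. In
particular $\iota$ makes $\pi_*\sE_i(H)$ a subbundle of
$P\otimes\sO_S$, where $P=H^0(N,\sD(H))$. This defines a morphism
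$\gamma_i$ from the moduli stack to a Grassmannian, and the Pl\"ucker
bundle pulls back to $\lambda_i$.

Suppose that two shtukas over $S$ have the same image under
$(\gamma_1,\dots,\gamma_n)$. The resulting map $\sK_i\to\sE_i'(H)$
vanishes on $N$, and so is zero. By symmetry we get isomorphisms
$\sE_i\to\sE_i'$ compatible with the level structures. They are unique,
they are $\sD$-linear and they are compatible with the chains, because
all these statements hold on $N$. So $(\gamma_1,\dots,\gamma_n)$ is a
monomorphism of finite type. It is therefore quasi-affine, by Zariski's
main theorem.

(2) The class of $\det\sE$ in $\Pic_X$ differs from its Frobenius
transform by a fixed class. Since the Lang isogeny is finite, this class
is constant on $U$. So $\det\sE$ is an exterior product of line bundles
on $X_k$ and $U$, and the second factor is trivialized by $\iota$. It
follows that $\det(\sE_j|_x)$ is trivial on $U$ for all $j$ and all
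$x\in X(k)$.

Hence $\det Q_i=\omega_i$, which gives
$\lambda_{i-1}=\lambda_i+\omega_i$. Also, twisting by $\Delta$ does not
change the determinant of cohomology, so
$\lambda_0=\Fr^*\lambda_n=q\lambda_n$. Thus
$(q-1)\lambda_n=\sum\omega_i$ and
$\lambda_l=\lambda_n+\sum_{i>l}\omega_i$. Now sum over $l$.
\end{proof}

Suppose that $k=\Fbar$, and choose $f$ so that the legs and the points
of $\Delta$ are rational over $\F_{q^f}$. Iterating $\tau$ gives a map
$(\sigma^f)^*\sE_j(-\Delta_f)\to\sE_j$. Restrict it to $x_j$ and
trivialize the constant line $\sO(-\Delta_f)|_{x_j}$. The result is a
map
\[
 \Phi_j:(\Fr^f)^*(\sE_j|_{x_j})\to\sE_j|_{x_j}.
\]
It factors through $\sE_{j-1}|_{x_j}$, so its image lies in $I_j$. The
\emph{Hasse invariant} is
\[
 h_j=\det\big(\Phi_j:(\Fr^f)^*I_j\to I_j\big),
\]
a section of $(\det I_j)^{1-q^f}$. The definition applies to families of
shtukas, and also to the bundles on $X_C$ constructed in the previous
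section. On a family of shtukas $h_{j-n}$ is a non-zero constant times
$h_j^q$. Let $Z\subset U$ be the union of the zero loci of
$h_1,\dots,h_n$.

\begin{proposition}\label{hasse}
Assume $(*)$, that $k=\Fbar$ and that $N$ is as in Proposition
\ref{ample}. Then $Z$ is proper and not empty.
\end{proposition}

\begin{proof}
Take a rational map from a curve $C$ to $U$, pass to a cover as in Lemma
\ref{lattice} and form the bundles $\sE_j$ on $X_C$. Let $c$ be
degenerate. The Frobenius orbit of $x_j$ avoids $R$, so by Proposition
\ref{degeneration} the map $\Phi_j$ is bijective on $\sG_j|_{x_j}$. This
space has dimension $dm$, and so it is the fibre of $I_j$ at $c$.
Therefore
\begin{equation}\label{unit}
 h_j(c)\ne0\quad\text{for all $j\le n$ and all degenerate $c$.}
\end{equation}
If $C$ maps to $Z$ then some $h_i$ is identically zero on $C$. There are
then no degenerate points, and the map extends to $C$. Since $Z$ is
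quasi-projective, this shows that it is proper.

Now suppose that $Z$ is empty, and take any non-constant rational map
from a curve $C$ to $U$, again passing to a cover. The map is defined at
every non-degenerate point. Together with (\ref{unit}) this shows that
no $h_j$ has a zero on $C$. So $\deg I_j=0$ for all $j\le n$. The degree
$\delta$ of $\sE_j$ on $x\times C$ is independent of $j$ and $x$, and we
get $\deg Q_j=\delta$ for all $j$.

Choose $l\in\{1,\dots,n\}$ such that $\gamma_l$ is not constant on $C$.
Let $W\subset P\otimes\sO_C$ be the pull-back of the tautological
subbundle, so that $\deg W\le-1$. For $r\ge0$ consider
\[
 \sE^{(r)}=\sE_{l-rn}(H+\Delta_r).
\]
Over $K$ this is $(\sigma^r)^*(\sE_l(H))$. So $R^1\pi_*\sE^{(r)}$ is
torsion, and
\[
 \deg\pi_*\sE^{(r)}\ \ge\ \deg\det R\pi_*\sE^{(r)}
 =\deg\det R\pi_*\sE_l(H)+r(b-n)\delta .
\]
On the other hand $\iota$ is regular on all of $C$, and so gives an
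injection $\pi_*\sE^{(r)}\to P\otimes\sO_C$. Generically its image is
$(\Fr^r)^*W$. Therefore
\[
 \deg\pi_*\sE^{(r)}\ \le\ q^r\deg W\ \le\ -q^r .
\]
The two bounds are incompatible for large $r$.
\end{proof}

\begin{lemma}\label{minimal}
Let $U$ be a normal variety that is the dense complement of a finite set
in a normal proper algebraic space $U^*$.
\begin{enumerate}
\item[(1)] The identity of $U$ extends to a morphism $Y\to U^*$ for
every normal compactification $Y$ of $U$. In particular $U^*$ is unique.
\item[(2)] If $U_1\subset U_1^*$ is another such pair, then every finite
surjection $U_1\to U$ extends to a finite morphism $U_1^*\to U^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of the diagonal of $U$ in $Y\times U^*$. By
separatedness, $\Gamma\setminus U$ lies in $Y\times(U^*\setminus U)$. So
$\Gamma\to Y$ is finite and birational, and hence an isomorphism. For
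(2), the normalization of $U^*$ in $k(U_1)$ contains $U_1$ with finite
complement. By (1) it is $U_1^*$.
\end{proof}

\begin{theorem}[= Theorem \ref{intro}]\label{main}
Assume $(*)$, and let the level $N$ be arbitrary.
\begin{enumerate}
\item[(1)] If $k=\Fbar$ then $U$ has a normal projective
compactification $U^*$ with finite boundary.
\item[(2)] If $d=n=2$ then, for any $k$, it has a compactification $U^*$
with finite boundary that is a normal proper algebraic space.
\item[(3)] $U^*$ is dominated by every normal compactification. The
partial Frobenius maps, and the Hecke correspondences away from $R$,
$\Delta$ and the legs, extend to it by finite morphisms.
\item[(4)] In the example of Section \ref{example}, with $x_1$ and $x_2$
multiplicatively independent, $U^*$ is not projective.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2) we can assume that $N$ is large. Indeed, $U$ is the
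quotient by a finite group of a component at a higher level. The action
extends to the compactification by Lemma \ref{minimal}, and we can take
the quotient.

(1) By Proposition \ref{ample}, $h=\prod h_i^{a_i}$ is a section of a
positive multiple of $A$, and its zero locus is $Z$. If $h=0$ then $U=Z$
is already projective. Otherwise, embed $U$ in a projective space by
sections of a further multiple of $A$, with a power of $h$ as one of the
coordinates. Let $U^*$ be the normalization of the closure of $U$, and
let $Z^*$ be the zero locus of that coordinate on $U^*$.

Then $Z^*$ is the support of an ample divisor on a normal projective
variety of dimension $nm(d-m)\ge2$, and so it is connected
\cite[III.7.9]{H}. By Proposition \ref{hasse} its open subset
$Z=Z^*\cap U$ is closed and not empty. So $Z^*=Z$. Thus the closed set
$U^*\setminus U$ is disjoint from an ample divisor, and must be finite.

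(2) Choose a smooth projective compactification $Y$ of the surface $U$
whose boundary is a divisor with simple normal crossings. The legs,
$\Delta$, $Y$ and the boundary curves are defined over a finitely
generated $\Fbar$-subalgebra $T$ of $k$. After enlarging $T$ we can
assume that the legs and $\Delta$ avoid $R\cup N$ over $T$, that $Y_T$
and the boundary curves are smooth and projective over $T$ with
geometrically connected fibres, and that the complement $U_T$ of these
curves is open and closed in the moduli space over $T$.

Take a closed point $o$ of $\operatorname{Spec}T$. By (1) and Lemma
\ref{minimal} there is a birational morphism $Y_o\to U_o^*$ that
contracts all the boundary curves. So their intersection matrix is
negative definite. The matrix on $Y$ is the same. By Artin's theorem
\cite[6.12]{A}, a negative definite configuration of curves on a smooth
proper surface can be contracted to finitely many points of a normal
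proper algebraic space. This gives $U^*$.

(3) The Hecke correspondences in question are given by finite \'etale
maps between the stacks at various levels. The composite of $n$
successive partial Frobenius maps is, up to isomorphism, the relative
Frobenius. The moduli spaces are separated, so the first of these $n$
maps is finite. All the components have the same dimension, so in both
cases we have finite surjections between components, and Lemma
\ref{minimal} applies.

(4) If $U^*$ were projective then a general hyperplane section would
avoid the boundary and meet $U^0$, contrary to Proposition
\ref{nocurves}.
\end{proof}

\begin{corollary}
Assume $(*)$, that $k=\Fbar$ and that $N$ is as in Proposition
\ref{ample}. Then the ring of modular forms
$\bigoplus_{j\ge0}H^0(U,A^{\otimes j})$ is finitely generated, its
$\Proj$ is $U^*$, and $U^*\setminus Z$ is affine.
\end{corollary}

\begin{proof}
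By construction a power of $A$ extends to an ample line bundle on $U^*$,
and $Z$ is the zero locus of one of its sections. Since $U^*$ is normal
and its boundary has codimension at least two, the direct image of each
$A^{\otimes j}$ on $U^*$ is coherent and agrees with this extension when
$j$ is sufficiently divisible. The statements follow.
\end{proof}

\end{document}
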